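\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Edge cuts and the $2$-extendability of distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph of even order at least six is $2$-extendable if it has a perfect matching and any two disjoint edges lie in a common perfect matching. In 2015, Cioab\u{a}, Koolen and Li proved that every distance-regular graph of even order, valency $k\geq 3$ and diameter $D\geq 3$ has this property. Their proof relies on two connectivity theorems, on the classifications of the distance-regular graphs of valency three and four, and on tables of intersection arrays.

In this paper, we give a short proof that needs none of these. We use only Tutte's theorem and the basic properties of intersection numbers. All the necessary bounds on edge cuts come from one inequality, which is obtained by counting geodesics.
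\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and we follow \cite{BCN} for terminology. Let $G=(V,E)$ have order $v$. For $A\subseteq V$, we write $e(A)$ for the number of edges inside $A$ and $e(A,A^c)$ for the number of edges between $A$ and its complement. The distance between $x$ and $y$ is $d(x,y)$, and $o(G)$ is the number of components of odd order.

Following Plummer \cite{Plummer}, a connected graph of even order $v>2t$ is $t$-extendable if it has a perfect matching and each of its matchings with $t$ edges can be completed to a perfect one. Holton and Lou \cite{HL} and Lou and Zhu \cite{LZ} settled the case $t=2$ for connected strongly regular graphs of even order and valency at least $3$: only $K_{2,2,2}$ and the Petersen graph fail. Cioab\u{a} and Li \cite{CL} treated $t=3$, and Romaniello \cite{R} has recently determined the extendability of the primitive strongly regular graphs.

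For larger diameter, the edge-connectivity theorem of Brouwer and Haemers \cite{BH} gives $1$-extendability. Cioab\u{a}, Koolen and Li \cite{CKL} then showed that distance-regular graphs of even order with valency $k\geq 3$ and diameter $D\geq 3$ are $2$-extendable. We know of no other proof of this theorem. For graphs with triangles, they combine a result of Chen \cite{Chen} with the vertex-connectivity theorem of Brouwer and Koolen \cite{BK2} (see \cite{LiZhang} for a new proof of the latter). Their longest argument concerns non-bipartite triangle-free graphs, and it divides according to the valency. For $k=5$ it ends with a table of intersection arrays and a non-existence theorem. For $k=4$ it quotes the computer-assisted classification \cite{BK}. For $k=3$ it quotes the classification \cite{BBS} and examines three graphs individually.

In this paper, we prove the same theorem without these ingredients. We keep the outer frame of \cite{CKL}, which is to take a maximal Tutte set and count the edges leaving it. The new part is Section 2, where one isoperimetric inequality bounds the edge cuts for sets of all sizes and for all valencies at once. In Section 3, we prove two elementary lemmas on intersection numbers and deduce the theorem.

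\section{Edge cuts of distance-regular graphs}

From now on, $G$ is a distance-regular graph with valency $k\geq 3$, diameter $D\geq 3$ and intersection numbers $a_i,b_i,c_i$, and we put $\lambda=a_1$ and $\mu=c_2$. The set of vertices at distance $i$ from $x$ is $N_i(x)$ and its size is $k_i$. We use the following basic facts \cite[Sections 4.1 and 5.1]{BCN}. The number of walks of a given length between two vertices depends only on their distance, the sequence $(c_i)$ is non-decreasing, $k_{i+1}c_{i+1}=k_ib_i$, and
\begin{equation}\label{basic}
c_i\leq b_j \quad\text{and}\quad k_i\leq k_j \qquad\text{whenever } 1\leq i\leq j \text{ and } i+j\leq D.
\end{equation}
In particular, $k_i\geq k$ for $1\leq i\leq D-1$ and $k_i\geq k_2$ for $2\leq i\leq D-2$.

Our first lemma is a distance-regular version of the inequality of Coulhon and Saloff-Coste \cite{CSC} for Cayley graphs. Spreading geodesics evenly over the edges is a known device. It underlies the shadow argument of \cite{BH}, and it yields expansion bounds, corresponding to $Y=V$ below, in \cite{Abiad,BS,PS}. What matters here is that $Y$ can be chosen to fit the size of $A$.

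\begin{lemma}\label{iso}
If $A,Y\subseteq V$, $|A|=n$ and $x\in V$, then
\[
kn\,(|Y|-n)\leq e(A,A^c)\sum_{y\in Y}d(x,y).
\]
\end{lemma}
\begin{proof}
Let $\delta=e(A,A^c)/k$ and $1\leq i\leq D$. A geodesic of length $j\geq 1$ can be prolonged at a given end in $b_j$ ways. Thus, exactly $b_1\cdots b_{i-1}$ geodesics of length $i$ have a prescribed directed edge in a prescribed position. Two vertices at distance $i$ are joined by $c_1\cdots c_i$ geodesics, and every geodesic from $A$ to $A^c$ has a step from $A$ to $A^c$. Hence, the number of pairs in $A\times A^c$ at distance $i$ is at most
\[
i\,e(A,A^c)\,\frac{b_1\cdots b_{i-1}}{c_1\cdots c_i}=i\delta k_i .
\]
The number $P_i$ of pairs in $A\times A$ at distance $i$ therefore satisfies $P_i/k_i\geq n-i\delta$, and this is also true for $i=0$. As $Y$ has at most $k_i$ vertices in $N_i(x)$, we get
\[
\sum_{y\in Y}\bigl(n-\delta\, d(x,y)\bigr)\leq \sum_{i=0}^D P_i=n^2. \qedhere
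\]
\end{proof}

\begin{lemma}\label{cuts}
Let $A\subseteq V$ and $n=\min(|A|,|A^c|)$.
\begin{enumerate}[(a)]
\item If $n\geq 2$, then $e(A,A^c)>k$.
\item If $n\geq 3$ and $k\geq 5$, then $e(A,A^c)>2k-2$.
\item If $n\geq 6$ and $k_2\geq 2k$, then $e(A,A^c)>3k-4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $|A|=n$. Put $K=k$ for (a) and (b), and $K=2k$ for (c), so that $K\leq k_2$. Let $p=1+k+K$ and $z=\max(0,2n-p)$. Then $p+z\leq v$. Fix a vertex $x$ and let $Y$ consist of $p+z$ vertices as close to $x$ as possible. Thus, $Y$ is made up of $x$, its $k$ neighbors, $K$ vertices of $N_2(x)$ and a set $Z$ of $z$ further vertices.

Suppose that $i\geq 3$ and that some vertex of $Z$ is at distance more than $i$ from $x$. Then $i<D$ and $Z$ contains $N_3(x)\cup\dots\cup N_i(x)$. By \eqref{basic}, this union has at least $(i-3)K+k\geq (i-\frac52)K$ vertices. Writing $u_+=\max(u,0)$, we obtain
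\[
\sum_{y\in Z}d(x,y)\leq 3z+\sum_{i\geq 3}\bigl(z-(i-\tfrac52)K\bigr)_+
\leq 3z+\frac1K\int_0^\infty (z-t)_+\,dt=3z+\frac{z^2}{2K},
\]
where the second step is the midpoint rule for a convex function. Lemma \ref{iso} now gives
\begin{equation}\label{master}
e(A,A^c)\geq \frac{kn(p+z-n)}{k+2K+3z+z^2/(2K)}.
\end{equation}

Assume first that $z=0$, that is, $n\leq p/2$. The right side of \eqref{master} is $n(2k+1-n)/3$ when $K=k$, and $n(3k+1-n)/5$ when $K=2k$. Both expressions increase strictly with $n$ in this range. The first equals $(4k-2)/3>k$ at $n=2$ and $2k-2$ at $n=3$, and the second equals $3k-4$ at $n=5$. This proves all three claims except (b) for $n=3$, where we simply have $e(A,A^c)\geq 3k-6>2k-2$.

Assume now that $z>0$, so $n=(p+z)/2$. Comparing the coefficients of the powers of $z$ in the numerator and the denominator, we get
\[
e(A,A^c)\geq \frac{k(p^2+2pz+z^2)}{4(k+2K)+12z+2z^2/K}
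>\min\left\{\frac{kp^2}{4(k+2K)},\ \frac{kp}{6},\ \frac{kK}{2}\right\}.
\]
The last inequality is strict because the three ratios are not all equal. For $K=k$, the minimum is $k(2k+1)/6$. This exceeds $k$, and it exceeds $2k-2$ when $k\geq 5$. For $K=2k$, the minimum is
\[
\frac{(3k+1)^2}{20}=3k-4+\frac{9(k-3)^2}{20}\geq 3k-4. \qedhere
\]
\end{proof}

\section{Extendability of matchings in distance-regular graphs}

Subsection \ref{tools} contains Tutte's theorem and two lemmas which verify the hypotheses $k_2\geq 2k$ and $k\geq 5$ of Lemma \ref{cuts} where we need them. The main theorem is proved in Subsection \ref{main}.

\subsection{Main tools}\label{tools}

\begin{theorem}[Tutte \cite{T}]\label{tutte}
If a graph $H$ of even order has no perfect matching, then $o(H-X)\geq |X|+2$ for some set $X$ of vertices.
\end{theorem}

The next proof uses two standard inequalities, $c_r\leq a_r$ and $\mu<c_3$ (compare \cite[Sections 5.4 and 5.5]{BCN}), and we include their derivations.

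\begin{lemma}\label{trianglefree}
Suppose that $G$ is not bipartite and $\lambda=0$. If $r\geq 2$ is the least index with $a_r>0$, then $k_2\geq 2k$ and $v>4r+2$.
\end{lemma}
\begin{proof}
Take a vertex $x$ and adjacent vertices $y,y'\in N_r(x)$. Since $a_{r-1}=0$, the $c_r$ neighbors of $x$ at distance $r-1$ from $y$ are at distance $r$ from $y'$. Hence, $c_r\leq a_r$ and $2c_r\leq k-b_r$.

We claim that $2\mu<k$. This is clear if $\mu=1$, and it follows from $b_2\geq 1$ if $r=2$. Otherwise, $2c_3\leq 2c_r\leq k$ and it suffices to exclude $c_3=\mu\geq 2$. In that case, let $d(x,w)=3$ and take two vertices of $N_1(x)\cap N_2(w)$. Each of them is adjacent to all $\mu$ vertices of $N_2(x)\cap N_1(w)$ and to $x$, so they have more than $\mu$ common neighbors, which is impossible. The claim gives $k_2=k(k-1)/\mu\geq 2k$.

For $i<r$, we have $b_i=k-c_i\geq c_r\geq c_{i+1}$, so $k_2\leq\dots\leq k_r$. Therefore,
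\[
v\geq 1+k+2k(r-1)\geq 6r-2\geq 4r+2.
\]
The last inequality is strict if $r>2$, and the first is strict if $r=2<D$.
\end{proof}

The following lemma can be read off from the description of distance-regular line graphs by Mohar and Shawe-Taylor \cite{MS}. We prove it directly.

\begin{lemma}\label{valency}
If $\lambda\geq 1$ and $v$ is even, then $k\geq 5$.
\end{lemma}
\begin{proof}
If $b_1=1$, then $\mu=1$ by \eqref{basic}, so the $k$ neighbors of a vertex split into cliques of size $\lambda+1=k-1$. This is impossible, so $k=1+\lambda+b_1\geq 4$. Suppose that $k=4$. Then $\lambda=1$, so each edge is in one triangle and each vertex is in two. Thus, $G$ is the line graph of a cubic graph $H$ of girth at least $4$, whose vertices are the triangles of $G$. Write the girth of $H$ as $2s+1$ or $2s+2$. Then $k_i=2^{i+1}$ for $1\leq i\leq s$. We show that $D\leq s+1$.

If the girth is $2s+2$, let $e$ and $f$ be opposite edges of a shortest cycle of $H$. In $G$, they are at distance $s+1$, and no neighbor of $f$ is farther from $e$. Hence, $b_{s+1}=0$.

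If the girth is $2s+1$, consider a path $u_0u_1\dots u_{s+1}$ in $H$. Its end edges $e=u_0u_1$ and $f=u_su_{s+1}$ are at distance $s$ in $G$. The other two edges at $u_s$ are within distance $s$ of $e$. When the path lies on a shortest cycle, so is the edge following $f$ on that cycle, and therefore $b_s\leq 1$. It follows that for \emph{every} such path, some edge $u_{s+1}w\neq f$ is within distance $s$ of $e$. This means that in $H$, one of $u_{s+1},w$ is within distance $s-1$ of $u_0$ or $u_1$. The girth excludes $u_1$, so $u_{s+1}$ is within distance $s$ of $u_0$. Thus, $H$ has diameter at most $s$ and $D\leq s+1$.

As $D\geq 3$, we have $s\geq 2$ and $8$ divides $k_s$. If $D=s+1$, then $k_D=k_sb_s/c_D$ is even because $c_D\leq 4$. So $k_1,\dots,k_D$ are all even and $v$ is odd, a contradiction.
\end{proof}

\subsection{The $2$-extendability of distance-regular graphs}\label{main}

The choice of $S$ below, the cut in Case 2 and the count of odd closed walks in Case 3 are adapted from \cite{CKL}; see also \cite{HL,Yu}.

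\begin{theorem}[Cioab\u{a}, Koolen and Li \cite{CKL}]\label{twoext}
Every distance-regular graph of even order with valency $k\geq 3$ and diameter $D\geq 3$ is $2$-extendable.
\end{theorem}
\begin{proof}
As $D\geq 3$, the graph $G$ has two disjoint edges and $v\geq 2k+2$. Suppose that a matching $M$ with two edges lies in no perfect matching. Applying Theorem \ref{tutte} to $G-V(M)$, we find a set $S\supseteq V(M)$ with $o(G-S)\geq |S|-2$. Choose such a set of maximum size. Then $G-S$ has no even component, since we could move one of its vertices into $S$. It has no odd bipartite component with more than one vertex, since we could move its smaller color class into $S$.

Let $I$ be the set of isolated vertices of $G-S$ and let $C_1,\dots,C_m$ be the other components, none of which is bipartite. We have $|S|\geq 4$, $e(S)\geq 2$ and $|I|+m\geq |S|-2$. Counting the edges at the vertices of $S$ gives
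\begin{equation}\label{count}
2e(S)+\sum_{j=1}^m\bigl(e(C_j,C_j^c)-k\bigr)=k(|S|-|I|-m)\leq 2k.
\end{equation}
Since $|C_j|\geq 3$ and $|C_j^c|\geq 5$, each term of the sum is positive by Lemma \ref{cuts}(a). In particular, $e(S)\leq k$.

\medskip\noindent\emph{Case 1: $\lambda\geq 1$.}
By Lemma \ref{valency}, $k\geq 5$. By Lemma \ref{cuts}(b), each term of the sum in \eqref{count} is at least $k-1$, so $m\leq 1$ and $|I|\geq |S|-3\geq 1$. A vertex of $I$ has all its neighbors in $S$, so $|S|\geq 5$ and hence $|I|\geq 2$. Each vertex of $I$ lies in $k\lambda/2$ triangles, each having an edge inside $S$, and each edge lies in $\lambda$ triangles. Thus, $2e(S)\geq k|I|$. Now \eqref{count} forces $|I|=2$ and $m=0$, so $|S|\leq 4$, a contradiction.

\medskip\noindent\emph{Case 2: $G$ is bipartite.}
Here $m=0$, so $V=S\cup I$. Let $X$ be a color class and $A=(S\cap X)\cup(I\setminus X)$. The edges between $A$ and $A^c$ are exactly the edges inside $S$. There are at most $k$ of them and they include both edges of $M$. This contradicts Lemma \ref{cuts}(a).

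\medskip\noindent\emph{Case 3: $G$ is not bipartite and $\lambda=0$.}
Let $r$ be as in Lemma \ref{trianglefree}, so $k_2\geq 2k$ and $v>4r+2$.

Suppose that $m=0$. Then every closed walk of length $2r+1$ has a step inside $S$. Each directed edge occurs in a given position in the same number $\gamma$ of these walks, and $\gamma>0$ as $a_r>0$. Therefore, $vk\gamma\leq (2r+1)\cdot 2e(S)\gamma\leq (4r+2)k\gamma$, a contradiction.

So $m\geq 1$; let $C=C_1$. By \eqref{count}, $e(C,C^c)\leq 3k-4$, and Lemma \ref{cuts}(c) shows that $C$ or $C^c$ has at most five vertices. If $|C^c|=5$, then $C^c$ consists of $V(M)$ and one vertex of $I$. This vertex has at least three neighbors in $V(M)$ and so lies in a triangle, which is impossible. Hence, $|C|\leq 5$. Being triangle-free and not bipartite, $C$ induces a pentagon, and $e(C,C^c)=5k-10$. Now \eqref{count} forces $k=3$, $e(S)=2$ and $m=1$.

It remains to count pentagons. We have $\mu=1$ as $k_2\geq 6$, and $a_2=1$ as $a_2,b_2\geq 1$. So each edge lies in $b_1a_2c_2=2$ pentagons, and $G$ has $3v/5$ pentagons. Since $v$ is even and $v>10$, it follows that $v\geq 20$, and there are at least $12$ pentagons. On the other hand, a pentagon other than $C$ uses one of the two edges inside $S$ or at least two of the five edges leaving $C$. This allows at most $1+4+5=10$ pentagons, a contradiction.
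\end{proof}

\section{Final Remarks}

The assumptions on $k$ and $D$ cannot be dropped, as the even cycles of length at least six and the Petersen graph show. The parity statement in Lemma \ref{valency} is also unavoidable: when $k=4$ and $\lambda=1$, the two edges in the neighborhood of a vertex cannot be extended to a perfect matching.

Besides Theorem \ref{twoext}, the paper \cite{CKL} contains lower bounds on the extendability that are linear in $k$ for several classes of graphs, and we have not reproved those. It also conjectures that the extendability is always at least $\lceil k/2\rceil-1$, which to our knowledge remains open for $D\geq 3$. The bound \eqref{master} is quadratic in $k$ for large sets, so it may be of use for this problem.

\end{document}
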